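\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\def\Z{\mathbb{Z}}
\def\lcm{\operatorname{lcm}}
\def\sgn{\operatorname{sgn}}
\def\fl#1{\left\lfloor#1\right\rfloor}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Sharp factors of binomial sums\\[4pt] from the Catalan triangle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.5cm {\small \noindent{\bf Abstract.}
Let $n_1,\ldots,n_m$, $n_{m+1}=n_1$ be positive integers. Guo and Zeng showed that
$$
2\sum_{k\geq1}k^{2r+1}\prod_{i=1}^m\binom{n_i+n_{i+1}}{n_i+k}
$$
is divisible by $n_1\binom{n_1+n_m}{n_1}$. By exchanging base-$p$ digits, we replace this divisor by an explicit multiple $D$ of it. When all $n_i$ equal $n$ and $m\geq2$, the gain is a factor $\exp((0.4277\ldots+o(1))\sqrt n)$. In this case we find the exact greatest common divisor of the sums with odd congruence-preserving weights, which is $D$ or $2D$. We also characterize the primes at which $D$ is optimal for the weights $k^{2r+1}$ alone. For arbitrary $n_i\leq N$, the divisor $D$ is optimal up to a factor $\exp(O_m(N^{2/3}))$. Three conjectures of Guo and Zeng follow.}

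\vskip 0.2cm
\noindent{\it Keywords:} Catalan triangle; divisibility; Kummer's theorem; harmonic numbers; Ap\'ery numbers

\vskip 0.2cm
\noindent{\it AMS Subject Classifications}: 05A10, 11A07, 11B65.

\section{Introduction}

The numbers $B_{n,k}=\frac kn\binom{2n}{n-k}$, $1\leq k\leq n$, form the Catalan triangle of Shapiro \cite{Shapiro}, whose $n$th row has sum $\frac12\binom{2n}{n}$. For positive integers $n_1,\ldots,n_m$, put $n_{m+1}=n_1$, $n=\min_i n_i$ and
$$
C(k)=\prod_{i=1}^m\binom{n_i+n_{i+1}}{n_i+k}.
$$
After the work of Calkin \cite{Calkin} and of Guo, Jouhet and Zeng \cite{GJZ} on alternating sums, Guo and Zeng \cite[Theorem 1.3]{GZ} proved that
\begin{equation}\label{eq:GZ}
2\sum_{k=1}^nk^{2r+1}C(k)\equiv0\pmod{n_1\binom{n_1+n_m}{n_1}}\qquad(r\geq0).
\end{equation}
Guo and Wang \cite{GW} found a $q$-analogue of \eqref{eq:GZ}. They deduced that $\binom{2n-1}{n}$ divides $\sum_kk^rB_{n,k}^s$ whenever $s\geq1$ and $r+s$ is odd, which was proved in \cite{GZ} for prime powers $n$. Related sums were treated by Guo and Lian \cite{GL}. At $q=1$ the divisor of Guo and Wang is again the one in \eqref{eq:GZ}.

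Our aim is to enlarge this divisor and to find out how far it can be enlarged. For $1\leq k\leq n$, let
$$
\delta_i(k,d)=\fl{\frac{n_i+k}{d}}-\fl{\frac{n_i-k}{d}}
$$
be the number of multiples of $d$ in $(n_i-k,n_i+k]$. Call $d$ \emph{balanced} for $k$ if $\delta_1(k,d)=\cdots=\delta_m(k,d)\geq1$, and define
$$
\Lambda(k)=\prod_{p^j\text{ balanced for }k}p,
$$
where $p$ is prime and $j\geq1$. Every divisor of $2k$ is balanced, so $2k\mid\Lambda(k)$. We call $f:\{-n,\ldots,n\}\to\Z$ \emph{admissible} if it is odd and $k-l$ divides $f(k)-f(l)$ for all $k\neq l$. This is the condition defining Hall's pseudo-polynomials \cite{Hall}, and every odd polynomial in $\Z[x]$ satisfies it.

\begin{thm}\label{thm:main}
For all positive integers $n_1,\ldots,n_m$, all $r\geq0$ and every admissible $f$, the sum $2\sum_{k=1}^nf(k)k^{2r}C(k)$ is divisible by
$$
D_r:=\gcd_{1\leq k\leq n}\big(\Lambda(k)k^{2r}C(k)\big).
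$$
Moreover, $D:=D_0$ is a multiple of $n_1\binom{n_1+n_m}{n_1}$, and for $r\geq1$ the number $D_r$ is a multiple of $n_1n_m\binom{n_1+n_m}{n_1}$.
\end{thm}

When all $n_i$ are equal, $C(k)=\binom{2n}{n+k}^m$ and $\Lambda(k)=\lcm(n-k+1,\ldots,n+k)$. For $m=1$, Shapiro's row sum shows that \eqref{eq:GZ} is already optimal. For $m\geq2$, let $v_p$ be the $p$-adic valuation, let $\{x\}$ be the fractional part of $x$, and put
$$
c_p(h)=\#\Big\{j>h:\Big\{\frac n{p^j}\Big\}\geq\frac12\Big\},\qquad
e_p=\min_{h\geq v_p(n)}\big(h+m\,c_p(h)\big).
$$
Let $I_p$ be the set of integers $h\geq v_p(n)$ attaining this minimum.

\begin{thm}\label{thm:exact}
Let $n_1=\cdots=n_m=n$ and $m\geq2$.
\begin{itemize}
\item[\rm(i)] We have $D=\prod_pp^{e_p}$.
\item[\rm(ii)] Let $\ell_h$ be the number of ones among the last $h+1$ binary digits of $2n$. Then
$$
\gcd_{f\ \rm admissible}\ 2\sum_{k=1}^nf(k)\binom{2n}{n+k}^m=
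\begin{cases}D,&\text{if $\sum_{h\in I_2}m^{\ell_h-1}$ is odd,}\\ 2D,&\text{otherwise.}\end{cases}
$$
\item[\rm(iii)] As $n\to\infty$, uniformly in $m$,
$$
\log\frac{D}{n\binom{2n}{n}}\sim c\sqrt n,\qquad c=\frac1{\sqrt2}\sum_{l\geq1}\frac{(-1)^{l-1}}{\sqrt l}=0.4277\ldots.
$$
\end{itemize}
\end{thm}

For example, if $m\geq2$, then $D/\big(n\binom{2n}{n}\big)$ equals $3$ for $n=7$ and $15$ for $n=16$.

For the original weights, the best divisor valid for all $r$ is
$$
G:=\gcd_{r\geq0}\ 2\sum_{k=1}^nk^{2r+1}C(k),
$$
and $D\mid G$. To compare the two numbers, let $H_x=\sum_{y=1}^x1/y$ and
$$
P_m(a)=\sum_{x=0}^a\binom ax^m\big(1+m(a-2x)H_x\big),\qquad
T_m(a)=\sum_{a/2<x\leq a}(2x-a)\binom ax^m.
$$

\begin{thm}\label{thm:lucas}
Let $n_1=\cdots=n_m=n$ and $m\geq2$. Let $p$ be a prime and let $2n=\sum_ta_tp^t$ in base $p$. Put $q_h=\lfloor n/p^{h+1}\rfloor$ and $A_h=p^h\binom{2q_h}{q_h}^mT_m(a_h)$.
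\begin{itemize}
\item[\rm(i)] We have
$$
2\sum_{k=1}^nk\binom{2n}{n+k}^m\equiv\sum_{h\in I_p}A_h\prod_{t=0}^{h-1}P_m(a_t)\pmod{p^{e_p+1}}.
$$
\item[\rm(ii)] The prime $p$ divides $G/D$ if and only if
$$
0\notin I_p\quad\text{and}\quad\sum_{h\in I_p}A_h\prod_{t=1}^{h-1}P_m(a_t)\equiv0\pmod{p^{e_p+1}}.
$$
\item[\rm(iii)] If $2^m>2n$, then
$$
\gcd_{s\geq m}\ 2\sum_{k=1}^nk\binom{2n}{n+k}^s=D,
$$
and $D$ is the least common multiple of $n$ and the prime powers $d$ with $\{n/d\}\geq\frac12$.
\end{itemize}
\end{thm}

\begin{rmk}
Part (iii) is a counterpart of a theorem of Cao and Pan \cite{CP} on Calkin's alternating sums. Part (ii) shows that $G=D$ is false in general. If $p$ is odd and $2n=(p+1)^2$, then $I_p=\{2\}$, and $p\mid G/D$ exactly when $p$ divides $P_m(2)=2^m-3m+2$. For $m=5$ this singles out $p=19$, although the digits of $2n$ are $1,2,1$ for every $p$. The sums $P_m(a)$ were studied by Paule and Schneider \cite{PS}, who showed that $P_1(a)=1$ and that $(-1)^aP_5(a)$ is the Ap\'ery number $\sum_x\binom ax^2\binom{a+x}{x}$. Thus $G$ depends on the prime factors of Ap\'ery numbers.
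\end{rmk}

For arbitrary parameters, $D$ misses $G$ by at most a subexponential factor.

\begin{thm}\label{thm:near}
Let $n_1,\ldots,n_m$ be positive integers not exceeding $N$. Then $G$ divides $\prod_{i=1}^mn_i\binom{n_i+n_{i+1}}{n_i}$, the numbers $G$ and $D$ have the same prime factors, and
$$
\log(G/D)=O_m(N^{2/3}).
$$
\end{thm}

The proofs in \cite{GZ,GW} rest on the Pfaff--Saalsch\"utz identity. We pair off terms instead, as Calkin \cite{Calkin} did modulo one cyclotomic polynomial at a time. The new point is that every balanced power of $p$ gives a pairing, and that the gains from these pairings add up.

Sections 2--5 contain the proofs of Theorems \ref{thm:main}--\ref{thm:near}, in this order. Conjectures 7.2, 7.4 and 7.5 of \cite{GZ} are derived in Section 6, and Section 7 describes what remains open.

\section{Proof of Theorem \ref{thm:main}}

Fix a prime $p$ and write $v=v_p$. Congruences are taken in the ring of $p$-integral rationals. Let $J(k)$ be the set of $j\geq1$ such that $p^j$ is balanced for $k$, so that $v(\Lambda(k))=|J(k)|$. For $j\in J(k)$, let $\Delta_j=\Delta_j(k)$ be the common value of the $\delta_i(k,p^j)$, and put
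$$
\sigma_jk=\Delta_jp^j-k.
$$

\begin{lem}\label{lem:swap}
Let $j\in J(k)$ and $k'=\sigma_jk$. For every $i$, the pair $(n_i+k',n_i-k')$ arises from $(n_i+k,n_i-k)$ by exchanging the last $j$ digits in base $p$. Furthermore, $1\leq k'\leq n$, $J(k')=J(k)$, $\sigma_jk'=k$, $v(k')=v(k)$ and $v(C(k'))=v(C(k))$.
\end{lem}

\begin{proof}
Write $n_i+k=\alpha p^j+x$ and $n_i-k=\beta p^j+y$ with $0\leq x,y<p^j$. Since $\alpha-\beta=\Delta_j\geq1$, we get $n_i+k'=\alpha p^j+y$ and $n_i-k'=\beta p^j+x$. Hence $0\leq n_i-k'<n_i+k'$, which gives $1\leq k'\leq n$. Also
\begin{equation}\label{eq:floors}
\fl{\frac{n_i\pm k'}{p^t}}=
\begin{cases}
\lfloor(n_i\pm k)/p^t\rfloor,&t\geq j,\\[3pt]
\lfloor(n_i\mp k)/p^t\rfloor\pm\Delta_jp^{j-t},&t<j.
\end{cases}
\end{equation}
For $t\geq j$ the numbers $\delta_i(k,p^t)$ are therefore unchanged, and in particular $\sigma_jk'=k$. For $t<j$ we have $\delta_i(k',p^t)=2\Delta_jp^{j-t}-\delta_i(k,p^t)$. Both counts are positive, since both intervals contain a multiple of $p^j$. Thus $J(k')=J(k)$.

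By \eqref{eq:floors} and Legendre's formula, $v((n_i+k)!\,(n_i-k)!)$ is unchanged, and hence so is $v(C(k))$. Finally, if $p^j\mid k$ then $k'=k$, and otherwise $k'\equiv-k\not\equiv0\pmod{p^j}$.
\end{proof}

The relations $k\sim\sigma_jk$ split $\{1,\ldots,n\}$ into classes, which we call \emph{orbits}. Fix an orbit $O$, and let $J$ and $w$ be the common values of $J(k)$ and $v(k)$ on it. Let $g(a)$ be the product of the integers in $[1,a]$ prime to $p$, so that
\begin{equation}\label{eq:fact}
a!=p^{v(a!)}\prod_{t\geq0}g(\lfloor a/p^t\rfloor).
\end{equation}
For $k\in O$ and $t\geq0$, define the $p$-adic unit
$$
E_t(k)=\prod_{i=1}^m g\Big(\Big\lfloor\frac{n_i+k}{p^t}\Big\rfloor\Big)^{-1}g\Big(\Big\lfloor\frac{n_i-k}{p^t}\Big\rfloor\Big)^{-1},
$$
with the extra factor $(k/p^w)^{2r}$ included when $t=w$. Then $E_t=1$ for large $t$, and
$$
k^{2r}C(k)=\kappa\prod_{t\geq0}E_t(k)\qquad(k\in O),
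$$
where $\kappa$ does not depend on $k\in O$.

Let $u>0$ be divisible by $p^\nu$ with $\nu\geq1$, and put $R(z)=g(z+u)/g(z)$. The ratio $R(z)/R(z-1)$ equals $1$ if $p\mid z$ and $1+u/z$ otherwise. With $H^*_z=\sum_{1\leq y\leq z,\,p\nmid y}1/y$, it follows that for $a\geq u$ and $b\geq0$,
\begin{equation}\label{eq:ratio}
\frac{g(a)g(b)}{g(b+u)g(a-u)}=\frac{R(a-u)}{R(b)}\equiv1+u(H^*_{a-u}-H^*_b)\pmod{p^{\nu+1}}.
\end{equation}
From \eqref{eq:floors} and \eqref{eq:ratio} we obtain, for $j\in J$,
\begin{equation}\label{eq:E}
E_t(\sigma_jk)=E_t(k)\quad(j\leq t),\qquad E_t(\sigma_jk)\equiv E_t(k)\pmod{p^{j-t}}\quad(j>t).
\end{equation}
The extra factor in $E_w$ obeys the same rules, because $\sigma_jk=k$ for $j\leq w$ and $\sigma_jk\equiv-k\pmod{p^j}$ for $j>w$.

\begin{lem}\label{lem:orbit}
For every admissible $f$, we have $2\sum_{k\in O}f(k)k^{2r}C(k)\equiv0\pmod{p^{|J|}\kappa}$.
\end{lem}

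\begin{proof}
Put $W_t(k)=2f(k)E_0(k)\cdots E_{t-1}(k)$ and $\lambda_t=|J\cap[1,t]|$. Call a set $K\subseteq O$ \emph{$t$-stable} if it is stable under all $\sigma_j$ with $j\in J$ and $j\leq t$. We prove by induction on $t$ that every $t$-stable set $K$ satisfies:
\begin{itemize}
\item[(a)] $\sum_KW_t\equiv0\pmod{p^{\lambda_t}}$;
\item[(b)] $\sum_KW_t\equiv0\pmod{p^{\lambda_t+j-t}}$, if $K$ is also stable under $\sigma_j$, where $j\in J$ and $j>t$.
\end{itemize}
For $t=0$, (a) is trivial. Since $p^j\mid k+\sigma_jk$, we have $f(k)+f(\sigma_jk)\equiv0\pmod{p^j}$. This handles the pairs $\{k,\sigma_jk\}$, and for a fixed point it reads $2f(k)\equiv0\pmod{p^j}$. So (b) holds.

Assume (a) and (b) for $t$, and let $K$ be $t$-stable. By \eqref{eq:E}, $E_t$ is constant on each minimal $t$-stable set. Hence (a) gives
\begin{equation}\label{eq:step1}
\textstyle\sum_KW_{t+1}\equiv0\pmod{p^{\lambda_t}}.
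\end{equation}
Suppose that $K$ is also stable under $\sigma_j$, where $j>t$. Split $K$ into minimal sets $K'$ that are both $t$-stable and stable under $\sigma_j$. By \eqref{eq:E}, on $K'$ we can write $E_t=E+p^{j-t}E'$, where $E$ is a constant unit and $E'$ is $p$-integral and constant on each minimal $t$-stable subset. Applying (b) to $E\sum_{K'}W_t$ and (a) to $\sum_{K'}W_tE'$, we get
\begin{equation}\label{eq:step2}
\textstyle\sum_KW_{t+1}\equiv0\pmod{p^{\lambda_t+j-t}}.
\end{equation}
As $\lambda_{t+1}\leq\lambda_t+1$, this proves (b) for $t+1$. Statement (a) for $t+1$ is \eqref{eq:step1} if $t+1\notin J$, and it is \eqref{eq:step2} with $j=t+1$ otherwise. The lemma is (a) with $K=O$ and $t$ large.
\end{proof}

On $O$ we have $v(p^{|J|}\kappa)=v(\Lambda(k)k^{2r}C(k))\geq v(D_r)$. Summing over the orbits proves the first assertion of Theorem \ref{thm:main}. The second follows from the next lemma.

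\begin{lem}\label{lem:term}
For $1\leq k\leq n$, the number $\Lambda(k)C(k)$ is divisible by $n_1\binom{n_1+n_m}{n_1}$, and $k\Lambda(k)C(k)$ is divisible by $n_1n_m\binom{n_1+n_m}{n_1}$.
\end{lem}

\begin{proof}
We compare the contributions of each $d=p^j$ to the valuations. Put
$$
\epsilon_i^{\pm}=\fl{\frac{n_i+n_{i+1}}d}-\fl{\frac{n_i\pm k}d}-\fl{\frac{n_{i+1}\mp k}d}\in\{0,1\}.
$$
Then $\epsilon_i^--\epsilon_i^+=\delta_i-\delta_{i+1}$, where $\delta_i=\delta_i(k,d)$, and so $\sum\epsilon_i^+=\sum\epsilon_i^-$. The contribution of $d$ to $\Lambda(k)C(k)$ is $\phi=\sum\epsilon_i^+$, increased by $1$ if $d$ is balanced. Its contribution $\epsilon\in\{0,1\}$ to $\binom{n_1+n_m}{n_1}$ vanishes if $d\mid n_1$ or $d\mid n_m$.

If $\phi=0$, then all $\epsilon_i^\pm$ vanish. The $\delta_i$ are then equal, and they are zero because $d$ is not balanced. Thus $d$ divides no $n_i$, and $\epsilon=\epsilon_m^+=0$. This proves the first claim.

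For the second claim, only the case where $d$ divides both $n_1$ and $n_m$ remains, and there we need a contribution of $2$. If $d\mid k$, it comes from $k$ and $\Lambda(k)$. Otherwise $\epsilon_m^\pm=1$. Then either some other $\epsilon_i^+$ equals $1$, or $\epsilon_i^\pm=0$ for all $i<m$. In the latter case the $\delta_i$ are equal and $\delta_1\geq1$, so $d$ is balanced. In both cases $\phi\geq2$.
\end{proof}

\section{Proof of Theorem \ref{thm:exact}}

In this section and the next, all $n_i$ equal $n$. Write $n+k=\sum x_tp^t$, $n-k=\sum y_tp^t$ and $2n=\sum a_tp^t$ in base $p$. Let $h=h(k)$ be the highest position where $x_t\neq y_t$. Then $J(k)=\{1,\ldots,h\}$, and $h\geq v(n)$ because $n\in(n-k,n+k]$.

For $0\leq t\leq h$, let $O_t(k)$ be the set obtained from $k$ by exchanging $x_i$ and $y_i$ at arbitrary positions $i<t$. The orbit of $k$ is $O=O_h(k)$, and the $\sigma_j$ commute on it. Put $X_t(k)=\sum_{l\in O_t(k)}W_t(l)$. By \eqref{eq:E},
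\begin{equation}\label{eq:Xh}
2\sum_{l\in O}f(l)l^{2r}C(l)=\kappa X_h(k)\prod_{t\geq h}E_t(k).
\end{equation}

\begin{proof}[Proof of part {\rm(i)}]
Let $\gamma_j\in\{0,1\}$ be the carry into position $j$ in the addition $n+n$, so that $c_p(h)=\sum_{j>h}\gamma_j$. For $j>h(k)$, both $\lfloor(n\pm k)/p^j\rfloor$ equal $\lfloor n/p^j\rfloor$. Hence the addition $(n+k)+(n-k)$ also has carry $\gamma_j$ into position $j$. By Kummer's theorem,
$$
v(\Lambda(k)C(k))\geq h+m\,c_p(h)\geq e_p.
$$
Call $k$ \emph{minimal} if $v(\Lambda(k)C(k))=e_p$. This means that $h\in I_p$ and that there is no carry into positions $1,\ldots,h$.

Let $h\in I_p$. Then $\gamma_{h+1}=0$, since otherwise $h+1$ would give a value smaller by $m-1$. Hence $a_h$ is twice the corresponding digit of $n$, plus $\gamma_h$. If $h=v(n)$, that digit is nonzero. If $h>v(n)$, then $\gamma_h=1$, since otherwise $h-1$ would give a smaller value. Thus $a_h\neq0$. The minimal $k$ with $h(k)=h$ are therefore given by
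\begin{equation}\label{eq:minimal}
n+k=q_hp^{h+1}+\sum_{t\leq h}x_tp^t,\qquad 0\leq x_t\leq a_t,\quad x_h>a_h/2,
\end{equation}
with $q_h=\lfloor n/p^{h+1}\rfloor$ and $y_t=a_t-x_t$ for $t\leq h$. Such $k$ exist, so $v(D)=e_p$.
\end{proof}

For part (ii) we need the orbit sums at $p=2$ to one more digit. Note that $f(k)/k$ is an integer, since $f(0)=0$. Its parity depends only on $w=v_2(k)$, because any two integers of valuation $w$ are congruent modulo $2^{w+1}$.

\begin{lem}\label{lem:two}
Let $p=2$ and let $f$ be admissible. If $n+k$ and $n-k$ differ in exactly $\ell$ binary digits, then the orbit $O$ of $k$ satisfies
$$
2\sum_{l\in O}f(l)l^{2r}C(l)\equiv2^h\kappa\,m^{\ell-1}\frac{f(k)}k\pmod{2^{h+1}\kappa}.
$$
\end{lem}

\begin{proof}
Say that a function $X$ on $O$ has \emph{type} $(t,\beta)$ if, for all $k\in O$,
$$
X(k)\equiv2^t\beta\pmod{2^{t+1}},\qquad X(k)+X(\sigma_jk)\equiv0\pmod{2^{j+1}}\quad(t<j\leq h).
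$$
By \eqref{eq:E}, multiplication by $E_i$ with $i<t$ preserves the type.

The lowest position where the digits differ is $w+1$. Hence $O_{w+1}(k)=\{k\}$ and $X_{w+1}=2fE_0\cdots E_w$, which has type $(w+1,f(k)/k)$. Let $t<t'$ be consecutive positions where the digits differ, and suppose that $X_t$ has type $(t,\beta)$. By \eqref{eq:Xh}, it suffices to show that $X_{t'}$ has type $(t',m\beta)$.

For $t<j\leq h$, put $a=\lfloor(n+k)/2^t\rfloor$, $b=\lfloor(n-k)/2^t\rfloor$, $u=\Delta_j2^{j-t}$ and
$$
\nu_j(k)=\lceil(a-u)/2\rceil-\lceil b/2\rceil.
$$
Since $t>w$ and $H_z^*\equiv\lceil z/2\rceil\pmod 2$, the congruence \eqref{eq:ratio} gives $E_t(\sigma_jk)/E_t(k)\equiv1+mu\nu_j(k)\pmod{2^{j-t+1}}$. Therefore $Y=X_tE_t$ satisfies
\begin{equation}\label{eq:Y2}
Y(k)+Y(\sigma_jk)\equiv2^jm\beta\,\Delta_j\nu_j(k)\pmod{2^{j+1}}.
\end{equation}
Put $Z(k)=Y(k)+Y(\sigma_{t'}k)$, so that $X_{t'}=ZE_{t+1}\cdots E_{t'-1}$.

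For $j=t'$, the number $\Delta_j$ is odd, and $a-u$ and $b$ differ only in their last digit, whence $\nu_j(k)=\pm1$. Thus $Z(k)\equiv2^{t'}m\beta\pmod{2^{t'+1}}$.

For $j>t'$, replacing $k$ by $\sigma_{t'}k$ leaves $\Delta_j$ unchanged and turns $(a,b)$ into $(b+u',a-u')$ with $u'$ even. It therefore preserves the parity of $\nu_j$. Adding \eqref{eq:Y2} for $k$ and for $\sigma_{t'}k$ gives $Z(k)+Z(\sigma_jk)\equiv0\pmod{2^{j+1}}$. So $Z$ has type $(t',m\beta)$, and hence so does $X_{t'}$.
\end{proof}

\begin{proof}[Proof of part {\rm(ii)}]
Take $r=0$. For $p=2$ and $h\in I_2$, the numbers \eqref{eq:minimal} form one orbit, with $\ell=\ell_h$ and $v(k)=v(n)$. Lemmas \ref{lem:orbit} and \ref{lem:two} give
\begin{equation}\label{eq:parity}
2\sum_{k=1}^nf(k)C(k)\equiv2^{e_2}\frac{f(n)}n\sum_{h\in I_2}m^{\ell_h-1}\pmod{2^{e_2+1}}.
\end{equation}
It remains to find, for each prime $p$, an admissible $f$ with $v\big(\sum f(k)C(k)\big)=e_p$.

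Let $h=\max I_p$, and let $k_0$ be minimal with $h(k_0)=h$. Then $0<2k_0<p^{h+1}$. Let $M$ be the largest divisor of $(2n)!$ prime to $p$. Define $f(k)=\pm Mp^h$ if $k\equiv\pm k_0\pmod{p^{h+1}}$, and $f(k)=0$ otherwise. This function is admissible.

If $h(k)\leq h$, then $0<2k<p^{h+1}$, so $f(k)=0$ unless $k=k_0$. An orbit with $h(k)>h$ is not minimal, so its contribution to $2\sum f(k)C(k)$ is divisible by $p^{e_p+1}$. For $p=2$ it is even divisible by $2^{e_2+2}$. This follows from Lemma \ref{lem:two}, because $v(k_0)<h$ makes $f(k)/k$ even for every $k\geq1$. In all cases,
$$
\sum_{k=1}^nf(k)C(k)\equiv Mp^hC(k_0)\pmod{p^{e_p+1}},
$$
and the right side has valuation $e_p$.
\end{proof}

\begin{proof}[Proof of part {\rm(iii)}]
Let $h_p$ be the largest of $v(n)$ and the indices $j$ with $\gamma_j=1$. Then $e_p\leq h_p$ and $p^{h_p}\leq2n$, so the primes $p\leq(2n)^{1/3}$ contribute $O(n^{1/3})$.

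For larger $p$, only $\gamma_1$ and $\gamma_2$ can be nonzero. Comparing $e_p$ with $v(n)+\gamma_1+\gamma_2$, we see that $p$ divides $D/\big(n\binom{2n}n\big)$ at most once, and that it does so exactly when $0<\{n/p\}<\frac12\leq\{n/p^2\}$. The primes dividing $n$ contribute $O(\log n)$ to any sum of $\log p$. The condition on $n/p^2$ says that $p$ lies in one of the intervals
$$
L_a=\Big(\sqrt{2n/(2a+2)},\ \sqrt{2n/(2a+1)}\,\Big],\qquad a\geq0.
$$

We use the following case of the equidistribution estimate in \cite[Section 1]{MRSTT}. If $L\subseteq[P,2P]$ is an interval and $|M|\leq P^3$, then
$$
\sum_{p\in L}\exp(2\pi iM/p)=\int_L\exp(2\pi iM/x)\frac{dx}{\log x}+O\Big(\frac P{\log^2P}\Big).
$$
For fixed $a$ and a fixed integer $\nu\neq0$, take $L=L_a$ and $M=\nu n$. Integration by parts shows that the integral is bounded. By Weyl's criterion and the prime number theorem, the sum of $\log p$ over $p\in L_a$ with $\{n/p\}<\frac12$ is $(\frac12+o(1))|L_a|$. The intervals with $a\geq A$ together contribute $O(\sqrt{n/A})$. Letting $A\to\infty$, we obtain $\frac12\sum_a|L_a|=c\sqrt n$ as the main term.
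\end{proof}

\section{Proof of Theorem \ref{thm:lucas}}

Take $r=0$ throughout. For $p=2$ we have $a_0=0$, so $0\notin I_2$. Since $P_m(0)=T_m(1)=1$ and $P_m(1)=2-m$, parts (i) and (ii) then follow from \eqref{eq:parity}. For odd primes we need an analogue of Lemma \ref{lem:two}.

\begin{lem}\label{lem:odd}
Let $p$ be odd, let $f\in\Z[x]$ be odd, and let $O$ be an orbit with $h\geq1$. For $k\in O$, put $\eta_t=H_{x_t}-H_{y_t}$ and
$$
\pi_0=f'(k)-m\eta_0f(k),\qquad\pi_t=1-\frac m2(x_t-y_t)\eta_t\quad(t\geq1).
$$
Then
$$
2\sum_{k\in O}f(k)C(k)\equiv p^h\sum_{k\in O}(x_h-y_h)\pi_0\cdots\pi_{h-1}C(k)\pmod{p^{h+1}\kappa}.
$$
\end{lem}

\begin{proof}
Exchanging $x_0$ and $y_0$ changes the signs of both $\eta_0$ and $k\bmod p$. Thus all $\pi_t$ and $E_t$ are constant modulo $p$ on $O$. So is $\theta_t=|O_t(k)|\prod_{i<t}\pi_iE_i$. We claim that
\begin{equation}\label{eq:Xodd}
X_t(k)+X_t(\sigma_jk)\equiv2\theta_t\Delta_jp^j\pmod{p^{j+1}}\qquad(1\leq t\leq j\leq h).
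\end{equation}
Since $\sigma_tk\in O_t(k)$ and $\Delta_t\equiv x_t-y_t\pmod p$, the case $j=t$ reads
\begin{equation}\label{eq:Xt}
X_t(k)\equiv\theta_t(x_t-y_t)p^t\pmod{p^{t+1}}.
\end{equation}
By \eqref{eq:Xh}, the case $t=h$ of \eqref{eq:Xt} is the lemma.

Let $0\leq t<j\leq h$, and assume \eqref{eq:Xodd} for $t$ if $t\geq1$. As $H_{p-1}\equiv0\pmod p$, we have $H^*_z\equiv H_{z\bmod p}\pmod p$. So \eqref{eq:ratio} gives
$$
E_t(\sigma_jk)/E_t(k)\equiv1+m\eta_t\Delta_jp^{j-t}\pmod{p^{j-t+1}}.
$$
We also know that $X_t(k)\equiv0\pmod{p^t}$ and $X_t(\sigma_jk)\equiv-X_t(k)\pmod{p^j}$. Hence $Y=X_tE_t$ satisfies
\begin{align*}
Y(k)+Y(\sigma_jk)&\equiv E_t(k)\big(X_t(k)+X_t(\sigma_jk)-m\eta_t\Delta_jp^{j-t}X_t(k)\big)\\
&\equiv2\theta_t\pi_tE_t(k)\Delta_jp^j\pmod{p^{j+1}}.
\end{align*}
For $t\geq1$ the last step uses \eqref{eq:Xodd} and \eqref{eq:Xt}. For $t=0$ it uses $X_0=2f$ and
$$
f(k)+f(\sigma_jk)=f(k)-f(k-\Delta_jp^j)\equiv\Delta_jp^jf'(k)\pmod{p^{j+1}}.
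$$
Now $X_{t+1}(k)=Y(k)$ if $x_t=y_t$. Otherwise $X_{t+1}(k)=Y(k)+Y(k^*)$, where $k^*$ arises by exchanging $x_t$ and $y_t$. This exchange commutes with $\sigma_j$ and preserves $\Delta_j$, so \eqref{eq:Xodd} follows for $t+1$.
\end{proof}

\begin{proof}[Proof of parts {\rm(i)} and {\rm(ii)} for odd $p$]
Modulo $p^{e_p+1}$, only the orbits of minimal $k$ contribute. By \eqref{eq:fact} and Wilson's theorem, $a!/(-p)^{v(a!)}$ is congruent modulo $p$ to the product of the factorials of the digits of $a$. For $k$ as in \eqref{eq:minimal}, it follows that $v\binom{2q_h}{q_h}=c_p(h)$ and
$$
\binom{2n}{n+k}\equiv\binom{2q_h}{q_h}\prod_{t\leq h}\binom{a_t}{x_t}\pmod{p^{c_p(h)+1}}.
$$
Moreover, $k\equiv z_{x_0}\pmod p$, where $z_x=x-a_0/2$. We insert this into Lemma \ref{lem:odd} and sum over the digits independently. The symmetry $x\leftrightarrow a_t-x$ shows that position $t$ yields $P_m(a_t)$ for $1\leq t<h$. Orbits with $h=0$ are single points. The result is
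\begin{equation}\label{eq:QUV}
2\sum_{k=1}^nf(k)C(k)\equiv Q\,U(f)+Q_0V(f)\pmod{p^{e_p+1}},
\end{equation}
where $Q_0=\binom{2q_0}{q_0}^m$ if $0\in I_p$, $Q_0=0$ otherwise, and
\begin{gather*}
Q=\sum_{h\in I_p,\,h\geq1}A_h\prod_{t=1}^{h-1}P_m(a_t),\qquad V(f)=2\sum_{x>a_0/2}\binom{a_0}x^mf(z_x),\\
U(f)=\sum_{x=0}^{a_0}\binom{a_0}x^m\big(f'(z_x)-m(H_x-H_{a_0-x})f(z_x)\big).
\end{gather*}
For $f(x)=x$ we have $U(f)=P_m(a_0)$ and $V(f)=T_m(a_0)$, which proves (i).

The nodes $z_0,\ldots,z_{a_0}$ are distinct modulo $p$ and symmetric about $0$. By Hermite interpolation, followed by taking the odd part, we may prescribe modulo $p$ any odd system of values $f(z_x)$ and any even system of values $f'(z_x)$.

If $Q\not\equiv0\pmod{p^{e_p+1}}$, let $f$ vanish at all nodes, and let $f'$ be $1$ at $\pm a_0/2$ and $0$ at the other nodes. If $Q\equiv0$ and $0\in I_p$, then $a_0>0$, and we let $f$ be $\pm1$ at $\pm a_0/2$ and $0$ at the other nodes. In either case \eqref{eq:QUV} has valuation $e_p$. If $Q\equiv0$ and $0\notin I_p$, then \eqref{eq:QUV} vanishes for every $f$. This proves (ii).
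\end{proof}

\begin{proof}[Proof of part {\rm(iii)}]
Let $h_p$ be as in Section 3. Then $h_p<m$, because $p^{h_p}\leq2n<2^m$. For every exponent $s\geq m$ we therefore have $I_p=\{h_p\}$ and $e_p=h_p$. This gives the stated value of $D$ and shows that $D$ divides all the sums.

Given $p$, choose $s\geq m$ with $s\equiv1\pmod{p(p-1)}$. For $0\leq a<p$ we have $P_s(a)\equiv P_1(a)=1\pmod p$. For $0<a<p$ we have
$$
T_s(a)\equiv T_1(a)=a\binom{a-1}{\lfloor a/2\rfloor}\not\equiv0\pmod p.
$$
Since $c_p(h_p)=0$, part (i) shows that the sum with exponent $s$ has valuation exactly $h_p$.
\end{proof}

\section{Proof of Theorem \ref{thm:near}}

Let $\Pi(x)=\prod_i(n_i+x)$. Then $C(k)\Pi(k)=C(k-1)\Pi(1-k)$ and $\Pi(-n)=0$, so telescoping gives
$$
\sum_{k=1}^n\big(\Pi(k)-\Pi(-k)\big)C(k)=C(0)\Pi(0)=\prod_{i=1}^mn_i\binom{n_i+n_{i+1}}{n_i}.
$$
Since $\Pi(x)-\Pi(-x)$ is twice an odd polynomial in $\Z[x]$, the number $G$ divides this product. Each of its $m$ factors divides $D$, by Lemma \ref{lem:term}, the evenness of $C(k)$ and cyclic symmetry. Hence $D\mid G\mid D^m$.

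A power $p^j$ contributes at most $1$ to the valuation of each factor, and nothing if $p^j>2N$. Thus $p^{v(G)}\leq(2N)^m$, and the primes $p\leq2N^{2/3}$ contribute $O_m(N^{2/3})$ to $\log G$.

Now let $p>2N^{2/3}$. Then $p$ is odd, $p^2>2N$ and $v(G)\leq m$. Choose $k_0$ with $v(\Lambda(k_0)C(k_0))=v(D)$, and write $\pm k_0=\rho+pj_0$ with $0\leq\rho<p/2$. Note that $\rho\leq k_0\leq n$. Put
$$
\alpha_i=\fl{\frac{n_i+\rho}p},\qquad\beta_i=\fl{\frac{n_i-\rho}p},\qquad F(j)=\prod_{i=1}^m\binom{\alpha_i+\beta_i}{\alpha_i+j}.
$$
We have $\alpha_i-\beta_i\in\{0,1\}$ and $\alpha_i+\beta_i\leq2N/p<p$. The function $C$ is even on $\Z$, and $C(\rho+pj)\neq0$ exactly when $F(j)\neq0$. For $0\leq a,x<p$ we have $(ap+x)!/(-p)^a\equiv a!\,x!\pmod p$. Therefore
$$
C(\rho+pj)/C(\rho)\equiv F(j)/F(0)\pmod p,
$$
and in particular $v(C(k_0))=v(C(\rho))$. Define the integers
$$
Z_0=\sum_{j\geq0}\big(F(j)-F(-1-j)\big),\qquad Z_1=\sum_{j\in\Z}|j|F(j).
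$$
Let $l=1$ if $p$ is balanced for $k_0$, and $l=0$ otherwise. Then $v(D)=v(C(\rho))+l$.

We claim that $Z_l>0$. Suppose first that $l=1$. If $j_0\neq0$, then $F(j_0)>0$. If $j_0=0$, then all $\alpha_i-\beta_i$ equal $1$, so $F(-1)>0$. Suppose next that $l=0$. Then $\rho>0$, and $\alpha_i=\beta_i$ for some $i$, since otherwise every $\delta_i(k_0,p)$ would equal $|2j_0+1|$. Comparing factor by factor gives $F(j)\geq F(-1-j)$ for $j\geq0$, with strict inequality at $j=0$. This proves the claim.

For large $M$, the polynomial $\psi(x)=(x-\rho)^l\big(1-(x-\rho)^{p-1}\big)^{p^M}$ is congruent modulo $p^M$ to $(x-\rho)^l$ at integers $x\equiv\rho\pmod p$, and to $0$ at all other integers. With $f(x)=\psi(x)-\psi(-x)$ we get
$$
\sum_{k=1}^nf(k)C(k)=\sum_{k\in\Z}\sgn(k)\psi(k)C(k)\equiv p^lC(\rho)\frac{Z_l}{F(0)}\pmod{p^{l+1}C(\rho)}.
$$
Hence $p$ can divide $G/D$ only if it divides the positive integer $Z_l$.

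This integer depends only on $l$ and the vector $(\alpha_i,\beta_i)_i$, and its logarithm is $O_m(N^{1/3})$. As $p$ increases beyond $2N^{2/3}$, the vector $(\lfloor n_i/p\rfloor)_i$ takes at most $mN^{1/3}+1$ values. Each $\alpha_i$ and $\beta_i$ differs from $\lfloor n_i/p\rfloor$ by at most $1$. So only $O_m(N^{1/3})$ integers $Z_l$ occur, and the product of their prime factors is $\exp(O_m(N^{2/3}))$. Since $v(G)\leq m$ for these primes, the theorem follows. \qed

\section{Consequences of Theorem \ref{thm:main}}

For $1\leq k\leq n$, the product $\prod_iB_{n_i,k}$ is a constant multiple of $k^mC(k)$. Taking $f(k)=k$ in Theorem \ref{thm:main}, and recalling that $k\mid\Lambda(k)$, we obtain the following.

\begin{cor}\label{cor:B}
Let $r\geq0$ with $r+m$ odd. Then $2\sum_{k=1}^nk^r\prod_{i=1}^mB_{n_i,k}$ is divisible by
$$
\gcd_{1\leq k\leq n}\Big(\Lambda(k)k^{r-1}\prod_{i=1}^mB_{n_i,k}\Big).
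$$
\end{cor}

The next statement is \cite[Conjecture 7.5]{GZ}. A $q$-analogue of it was posed as a conjecture in \cite{GW}.

\begin{cor}
Let $a,b,s,t\geq1$ and $r\geq0$ with $r+s+t$ odd. Then $\sum_{k\geq1}k^rB_{a,k}^sB_{b,k}^t$ is divisible by $\frac12\frac{(2a)!\,(2b)!}{a!\,b!\,(a+b)!}$.
\end{cor}

\begin{proof}
Apply Corollary \ref{cor:B} to $s$ copies of $a$ and $t$ copies of $b$. The function $\Lambda$ is the same as for the pair $(a,b)$. Every term of the greatest common divisor is a multiple of
$$
\frac{\Lambda(k)}kB_{a,k}B_{b,k}=\frac{(2a)!\,(2b)!}{a!\,b!\,(a+b)!}\cdot\frac{k\Lambda(k)\binom{a+b}{a+k}\binom{a+b}{b+k}}{ab\binom{a+b}a},
$$
and the last fraction is an integer by Lemma \ref{lem:term}.
\end{proof}

The cases $r=0$ and $r\geq1$ of the next result are Conjectures 7.2 and 7.4 of \cite{GZ}. The integrality is due to Guo and Wang \cite{GW}.

\begin{cor}
Let $s\geq3$ be odd and let $r\geq0$. Then $\binom{2n-1}n^{-1}\sum_{k=1}^nk^{2r}B_{n,k}^s$ is an integer. For $r=0$ it is odd if and only if $n=2^a-2^b$ with $0\leq b<a$. For $r\geq1$ it is odd if and only if $n=2^a-1$ with $a\geq1$.
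\end{cor}

\begin{proof}
By Lemma \ref{lem:term} with $m=1$, the number $\Lambda(k)B_{n,k}/k$ is a multiple of $\binom{2n}n$. Integrality thus follows from Corollary \ref{cor:B}.

Now let $p=2$. Apply Lemma \ref{lem:two} with $m=s$, $f(k)=k$ and $2r+s-1$ in place of $2r$, and divide by $n^s$. As $s$ is odd, the sum of $2k^{2r}B_{n,k}^s$ over the orbit of $k$ has valuation exactly
$$
v\big(\Lambda(k)B_{n,k}/k\big)+2r\,v(k)+(s-1)v(B_{n,k}).
$$
This exceeds $v\binom{2n}n$ unless $B_{n,k}$ is odd. We have
$$
B_{n,k}=\binom{2n-1}{n-k}-\binom{2n-1}{n-k-1}\equiv\binom{2n}{n+k}\pmod2,
$$
so by Lucas' theorem the $k$ with $B_{n,k}$ odd form a single orbit, that of $k=n$. For this orbit the valuation is $\lfloor\log_22n\rfloor-v(n)+2r\,v(n)$. Here $\lfloor\log_22n\rfloor-v(n)$ is the length of the binary expansion of $n$ without its final zeros, whereas $v\binom{2n}n$ is the number of ones in it. The valuation therefore equals $v\binom{2n}n$ exactly when the ones are consecutive and $r\,v(n)=0$.
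\end{proof}

\section{Concluding remarks and open problems}

The equality of the $n_i$ cannot be dropped from the assertion, in Theorem \ref{thm:exact}(ii), that the greatest common divisor is $D$ or $2D$. Take $(n_1,\ldots,n_4)=(6,8,8,8)$. Then $7^4\mid C(k)$ for $2\leq k\leq5$, and
$$
C(1)=3432\cdot11440^2\cdot2002\equiv42,\qquad C(6)=91\cdot120^2\equiv42\pmod{49}.
$$
Since $7$ is not balanced for $k=1$, we have $v_7(D)=1$. However, $f(1)+f(6)\equiv0\pmod7$ for every admissible $f$, so all the sums are divisible by $49$.

We have not determined $G$ itself in general. For equal parameters, Theorem \ref{thm:lucas}(ii) identifies the primes dividing $G/D$ but not their exponents, and it is natural to ask for these. For arbitrary parameters we have only Theorem \ref{thm:near}, and we do not know whether the exponent $2/3$ there can be lowered to $1/2$ or below.

\end{document}
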